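\documentclass[12pt,a4paper,final]{iopart}
\usepackage{iopams}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\eps{\epsilon}
\def\E{{\mathbb E}}
\def\Toro{{\mathbb T}}
\def\Reali{{\mathbb R}}
\def\Hc{{\mathcal H}}
\def\Tc{{\mathcal T}}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\par\medskip}

\begin{document}

\title[Errors and fidelity for nonlinear noisy Hamiltonian flows]{Errors and fidelity for nonlinear noisy Hamiltonian flows. The reversibility law and its optimal time range.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For linear Hamiltonian flows with a noise of amplitude $\eps$, the reversibility error is asymptotically $\sqrt2$ times the forward error, and the fidelity is a Gaussian function of the error. We find the nonlinear form of these two laws and determine how long they hold. For every smooth volume preserving flow, uniformly up to any multiple of the time $\log(1/\eps)$, the noise acts on observables as a single Gaussian displacement of the initial point. As a consequence the reversibility error and its fidelity at amplitude $\eps$ agree with the forward ones of the reversed flow at amplitude $\sqrt2\,\eps$, also during and after saturation. Neither ergodicity nor hyperbolicity is assumed. The time range is optimal: for any longer time scale we construct a smooth symplectic flow whose reversibility error tends to zero while its forward error is of order one. We also prove the $t^{3/2}$ law on Diophantine tori of non integrable systems, and show that the fidelity of geodesic flows on surfaces of variable negative curvature decays as an error function.
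\end{abstract}

\noindent{\it Keywords}: Hamiltonian flows with noise, Reversibility error, Fidelity, Lyapunov exponents.

\section{Introduction}

Hamiltonian models of planetary systems, particle beams and ideal fluids are exposed to small disturbances, which come from the environment or from finite precision arithmetic. The distance between the disturbed orbit and the exact one is the forward error (FE). Since the exact orbit is usually unknown, one often runs the system forward, then backward for the same time, and measures the distance from the starting point \cite{Faranda,PGT}. This is the reversibility error (RE). Each error has an associated fidelity, which is the correlation between the values of an observable at the two points being compared. The use of the RE as a test of accuracy rests on its equivalence with the FE.

This equivalence was proved for linear symplectic maps in \cite{PCT}. Turchetti, Sinigardi, Servizi, Panichi and Vaienti \cite{TSSPV} treated linear flows with a white noise of amplitude $\eps$. Denoting the FE by $\sigma$, the RE by $\sigma_R$ and the fidelity by $F$, they obtained
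\begin{equation}\label{linear}
\sigma_R(t)\sim\sqrt2\,\sigma(t),\qquad\qquad F(t)\sim e^{-2\pi^2\sigma^2(t)} .
\end{equation}
For nonlinear flows they gave numerical evidence of the same laws, with $\sigma\sim\eps t^{3/2}$ in regular regions and $\sigma\sim\eps e^{\lambda t}$ in chaotic ones. Later work \cite{Bazzani,PT} covers nonlinear systems in the linear response limit, where $\eps\to0$ at fixed time. That limit does not reach the decay of the fidelity of a fixed observable, which begins only when the error is of order one.

Beyond linear response, rigorous results concern special classes of systems. The long time decay of the fidelity for systems with good mixing properties was studied in \cite{LMV}. The related dissipation time was computed for toral automorphisms in \cite{FW} and shown to be logarithmic for Anosov maps in \cite{FNW}. For general chaotic flows there are heuristic theories based on the stretching along orbits \cite{Antonsen,Eckhardt,Veble}. The wave packet formula of \cite{Antonsen} is the closest forerunner of our first theorem. Without noise, the creation of small scales was bounded in terms of the largest Lyapunov exponent in \cite{BCJ}.

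In this paper we prove nonlinear versions of both laws (\ref{linear}) for arbitrary smooth conservative flows, including those with a mixed phase space. The second law becomes a Gaussian average whose covariance depends on the initial point (Theorem \ref{gauss}). The first one, for a time reversible flow, becomes
\begin{equation}\label{intro2}
\sigma_R(\eps,t)-\sigma(\sqrt2\,\eps,t)\to0
\end{equation}
and the same relation holds for the fidelities (Theorem \ref{root2}). The factor $\sqrt2$ multiplies the amplitude rather than the error, and in this form it survives saturation. The limits are uniform for $t\le\tau\log(1/\eps)$, with $\tau$ arbitrary, so they include the windows of time in which the fidelity actually decays.

We then show that this range cannot be enlarged (Theorem \ref{fail}). Given any $g(\eps)\to\infty$, we construct a smooth symplectic flow and a sequence of amplitudes for which, at a time not exceeding $g(\eps)\log(1/\eps)$, the exact orbits are back at their starting points while the noisy orbits concentrate on different points. The round trip still returns to the start. The reversibility test then reports a vanishing error although the true error is of order one.

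Finally we examine some models. On Diophantine tori both laws (\ref{linear}) hold with $\sigma\sim\eps t^{3/2}$, as anticipated in \cite{TSSPV} for systems which are not skew. For geodesic flows in variable negative curvature the double exponential decay predicted by (\ref{linear}) is replaced by an error function.

\section{Conservative flows with noise}

Let $M$ be a compact Riemannian manifold without boundary, with distance $d$ and normalized volume $\mu$. We embed it isometrically in a Euclidean space. The scalar product and norm of $L^2(\mu)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. We consider the Stratonovich equation
\begin{equation}\label{sde}
dX_t=\Phi(t,X_t)\,dt+\eps\sum_j b_j(t,X_t)\circ dW_j(t),\qquad X_0=x,
\end{equation}
where the $W_j$ are finitely many independent Wiener processes. The fields $\Phi$ and $b_j$ are smooth, divergence free and of period 1 in $t$. Autonomous fields are a special case. We write $\E$ for the average over the noise, $O_P$ and $o_P$ for bounds in probability, and
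$$L=\log(1/\eps).$$

Let $S_t$ be the unperturbed flow and $S=S_1$. At integer times $n$ observables evolve according to
$$U^nf=f\circ S^n,\qquad\qquad P_\eps^nf(x)=\E f(X_n).$$
Since $\mu$ is invariant, $U$ is unitary and $P_\eps$ is a contraction in $L^2$ and in $L^\infty$.

The reversed system has the fields $-\Phi(-t,x)$ and $b_j(-t,x)$, and we mark its quantities with a minus sign. Its generator at time $t$ is the adjoint of the generator of (\ref{sde}) at time $-t$, so its evolution operators are $U^{-1}$ and $P_\eps^*$. The system is called reversible if an isometric involution $\iota$ of $M$ transforms it, in law, into the reversed one.

Let $X_n^R$ be the point reached by running the reversed system from $X_n$ for a time $n$, with an independent noise. The errors, averaged over the initial point, and the fidelities of a real observable $f$ are
\begin{eqnarray}
\sigma^2(\eps,n)=\int\E\,d^2(S^nx,X_n)\,d\mu,\qquad & F(\eps,n)=(U^nf,P_\eps^nf),\\
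\sigma_R^2(\eps,n)=\int\E\,d^2(x,X_n^R)\,d\mu, & F_R(\eps,n)=(f,P_\eps^nP_\eps^{*n}f).
\end{eqnarray}
We do not subtract the squared mean of $f$, which would cancel in our comparisons. For any $f,g$ we have
\begin{equation}\label{echo}
\int f(x)\,\E g(X_n^R)\,d\mu=(P_\eps^{*n}f,P_\eps^{*n}g).
\end{equation}
Thus the pair $(x,X_n^R)$ is distributed as the endpoints of two independent reversed orbits issued from a common point of law $\mu$.

\subsection{The linear response}

The maps $(y,\eps)\mapsto\Psi_k(y,\eps)$ which solve (\ref{sde}) from time $k$ to time $k+1$ are independent and identically distributed. They are smooth on $M\times[0,1]$, and their $C^2$ norms $Q_k$ have finite moments of all orders \cite{Kunita}. By the chain rule and independence there is $\kappa>0$ such that
\begin{equation}\label{C2}
\E\,\bigl\|(x,\eps)\mapsto X_m\bigr\|_{C^2}\le Ce^{\kappa m},\qquad\qquad \sup_M\|DS\|\le e^\kappa .
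\end{equation}
The derivative of $X_t$ with respect to $\eps$ at $\eps=0$ is the Gaussian vector $\Xi_t=DS_t(x)Z_t$, where
\begin{equation}\label{Zt}
Z_t(x)=\sum_j\int_0^tDS_s(x)^{-1}\,b_j(s,S_sx)\,dW_j(s)\ \in T_xM .
\end{equation}
Our only hypothesis on the noise, assumed from now on, is the following.

\medskip\noindent
{\bf (H)} For almost every $x$ the covariance of $Z_t(x)$ is nondegenerate for some $t$.
\medskip

This holds if the $b_j$ span the tangent space. It also holds for $H=T(p)+V(q,t)$ with additive noise on the momenta only, provided $\det T''\ne0$ almost everywhere: the integrands in (\ref{Zt}) and their derivatives at $s=0$ then span the tangent space. The reversed system inherits (H). Indeed by Poincar\'e recurrence almost every $x$ has a preimage $S^{-m}x$ at which $Z_m$ is nondegenerate, and $DS^m$ carries this vector to one distributed as $Z_m^-(x)$.

By the Oseledets theorem \cite{BP}, at almost every $x$ the tangent space splits into subspaces $E_i(x)$ with Lyapunov exponents $\lambda_i(x)$. For every $\gamma>0$ the projections $\pi_i$ of this splitting satisfy
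\begin{equation}\label{osel}
\|DS_t(x)\pi_i\|\le Ce^{(\lambda_i+\gamma)t},\qquad \|\pi_iDS_t(x)^{-1}\|\le Ce^{(-\lambda_i+\gamma)t}
\end{equation}
for $t\ge0$, with $C=C(x,\gamma)$. Let $\pi^u$ be the sum of the $\pi_i$ with $\lambda_i>0$. By (\ref{osel}) the vector $\pi^uZ_t$ converges in mean square, and we define
\begin{equation}\label{Z}
Z(x)=\lim_{t\to\infty}\pi^uZ_t(x)+\nu(x),
\end{equation}
where $\nu(x)$ is an independent standard Gaussian vector in the kernel of $\pi^u$. The only purpose of $\nu$ is to make the covariance $\Sigma(x)$ of $Z(x)$ nondegenerate, which then follows from (H). For almost every $x$ and every $\gamma>0$ we have
\begin{equation}\label{shadow}
\E\,\bigl|\Xi_m-DS^m(x)Z(x)\bigr|^2\le C(x,\gamma)\,e^{2\gamma m}.
\end{equation}
To see this, note that the components of $Z_m-Z$ with $\lambda_i\le0$ involve only $\nu$ and the times $s\le m$, while those with $\lambda_i>0$ involve only the times $s\ge m$. In both cases (\ref{osel}) gives $\|DS_m\pi_iDS_s^{-1}\|\le Ce^{-|\lambda_i||m-s|+\gamma'(m+s)}$ with $\gamma'$ arbitrarily small. The It\^o isometry yields (\ref{shadow}).

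\section{Observables and unstable manifolds}

We first locate the length scale on which $U^nf$ varies in the absence of noise. For $\theta\ge0$ let
$$W_\theta(x)=\Bigl\{y:\ \limsup_{n\to\infty}\frac1n\log d(S^{-n}x,S^{-n}y)<-\theta\Bigr\}.$$
These sets, which we call leaves, form an invariant partition of $M$. We use the unstable manifold theorem and the absolute continuity of unstable manifolds \cite{Pesin,PS,BP}, combined with the Lebesgue density theorem, in the following form.

\medskip\noindent
{\bf (P)} For almost every $x$ the leaf $W_\theta(x)$ contains a $C^1$ disc through $x$ tangent to $\bigoplus_{\lambda_i>\theta}E_i(x)$. For every Borel set $B$, almost every $x\in B$ is a density point of $B$ with respect to the Riemannian volume of this disc.
\medskip

Let $\Hc_\theta$ be the space of functions in $L^2$ which are constant on leaves after removal of a null set from $M$. It is the $L^2$ space of an invariant $\sigma$-algebra. Its orthogonal projection is therefore a conditional expectation and preserves $L^\infty$. These spaces increase with $\theta$, and $\Hc_\theta=L^2$ for $\theta\ge\kappa$, because the leaves are then points.

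In this section and the next we work along a sequence $\eps\to0$. A {\it family} is a uniformly bounded set of functions indexed by this sequence, and $g\approx h$ means $\|g-h\|\to0$. We introduce the local average
$$A_\rho g(x)=\frac{\int(\rho-d(x,y))_+\,g(y)\,d\mu(y)}{\int(\rho-d(x,y))_+\,d\mu(y)} .$$
The operators $A_\rho$ are uniformly bounded in $L^2$, and $A_\rho g$ has Lipschitz constant $O(\|g\|_\infty/\rho)$. For $a>0$ we call a family {\it $a$-regular} if $A_\rho g\approx g$ for $\rho=e^{-aL}$. This is the case whenever $g\approx h$ and $h$ has Lipschitz constant $o(e^{aL})$. Hence $a$-regularity implies $a'$-regularity for $a'>a$. A fixed bounded function is $a$-regular for every $a>0$.

\begin{lemma}\label{scales}
Let $f\in L^\infty$ and $n/L\to\tau<\infty$.

(i) If $f\in\Hc_\theta$, then $U^nf$ is $a$-regular for every $a>\theta\tau$.

(ii) If $f\perp\Hc_\theta$ and $\theta\tau\ge1$, then $(U^nf,h)\to0$ for every family $h$ with Lipschitz constant $O(1/\eps)$.
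\end{lemma}

\proof (i) For $\tau=0$ it suffices to note that $U^nA_\rho f$ has Lipschitz constant $O(e^{\kappa n}/\rho)$, and to take $\rho=e^{-aL/2}$. For $\tau>0$ we prove the following step.

{\it Let $g\in\Hc_\theta$ be an $a$-regular family, let $m/L\to\delta$ with $0<\kappa\delta<a$, and let $\beta>\theta$. Then $U^mg$ is $(a+\beta\delta)$-regular.}

Set $\tilde g=A_{e^{-aL}}g$, $G=U^mg$, $\tilde G=U^m\tilde g$ and $\rho=e^{-(a+\beta\delta)L}$. It is enough to prove the claim along a subsequence of any given subsequence, so we may assume $\tilde G-G\to0$ almost everywhere. By Egorov's theorem there is a set $B$, of measure as close to 1 as we wish, on which the convergence is uniform and every $G$ is constant along leaves.

Fix $x\in B$ at which (\ref{osel}) and (P) hold. Near $x$ we use the $C^1$ coordinates
$$y(w,z)=\exp_x\bigl(w+\psi(w)+z\bigr),\qquad w\in\bigoplus_{\lambda_i>\theta}E_i,\quad z\in\bigoplus_{\lambda_i\le\theta}E_i,$$
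where the graph of $\psi$ represents the disc in (P). The ball of radius $\rho$ around $x$ lies in a box $|w|,|z|\le C\rho$. On this box the derivative of $S^m\circ\exp_x$ differs from $DS^m(x)$ by $O(e^{\kappa m}\rho)$. Choosing $\gamma<\beta-\theta$ we obtain, uniformly on the box,
$$|\tilde G(y(w,z))-\tilde G(y(w,0))|\le Ce^{aL}\bigl(e^{(\theta+\gamma)m}\rho+e^{\kappa m}\rho^2\bigr)\to0 .$$
By (P) the point $y(w,0)$ belongs to $B\cap W_\theta(x)$ for all but a vanishing fraction of the $w$ in the box. For these $w$,
$$\tilde G(y(w,0))=G(y(w,0))+o(1)=G(x)+o(1)=\tilde G(x)+o(1).$$
Hence $A_\rho\tilde G(x)-\tilde G(x)\to0$. By bounded convergence, and since $\mu(B)$ is arbitrarily close to 1, we get $A_\rho G\approx A_\rho\tilde G\approx\tilde G\approx G$. This proves the step.

Now choose $a_0>0$ and $\beta>\theta$ with $a_0+\beta\tau\le a$. Split $n$ into $N$ nearly equal parts, with $N$ fixed and $\kappa\tau/N<a_0$. Since $f$ is $a_0$-regular, $N$ applications of the step give (i).

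(ii) We use the argument of Coud\`ene \cite{Coudene}. If $y\in W_\theta(x)$, then
$$|h(S^{-n}x)-h(S^{-n}y)|\le Ce^Ld(S^{-n}x,S^{-n}y)\to0 .$$
By the Banach--Saks theorem, any weak limit point of $U^{-n}h$ is an almost everywhere limit of Ces\`aro means of a subsequence. It therefore belongs to $\Hc_\theta$, and $(f,U^{-n}h)\to0$. \qed

\section{Noisy flows: the Gaussian law for the fidelity}

We compare the noisy evolution with a single random displacement of the initial point, described by
\begin{equation}\label{K}
K_\eps g(x)=\E\,g\bigl(\exp_x(\eps Z(x))\bigr).
\end{equation}
The covariance $\Sigma(x)$ is in general only measurable, so we first record the properties of $K_\eps$ that we need.

\begin{lemma}\label{kick}
Let $f,g$ be families.

(i) If $(g,h)\to0$ for every family $h$ with Lipschitz constant $O(1/\eps)$, then $K_\eps g\approx0$. In particular $g\approx0$ implies $K_\eps g\approx0$.

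(ii) $(K_\eps f,K_\eps g)-(f,K_{\sqrt2\eps}\,g)\to0$.
\end{lemma}

\proof Given $\delta>0$, choose a smooth compactly supported function $k(x,z)$ on $TM$ which is a probability density in $z$ and lies within $\delta$ of the density of $Z(x)$ in $L^1(dz\,d\mu)$. The operator $K'_\eps$ defined by (\ref{K}) with this density satisfies
\begin{equation}\label{Kprime}
\|(K_\eps-K'_\eps)g\|_{L^1}\le\delta\,\|g\|_\infty
\end{equation}
for every $\eps$. With $D=\dim M$, the kernel of $K'_\eps$ is $O(\eps^{-D})$, has gradient $O(\eps^{-D-1})$, and is supported within $O(\eps)$ of the diagonal. Its adjoint thus maps any family to one with Lipschitz constant $O(1/\eps)$. In case (i) we find $\|K'_\eps g\|^2=(g,K_\eps^{\prime*}K'_\eps g)\to0$, and we let $\delta\to0$.

For (ii), write $(K'_\eps f,K'_\eps g)$ as an integral over $(x,z,z')$. Pass to the variables $(y,z,w)$ defined by $y=\exp_x(\eps z)$ and $\exp_y(\eps w)=\exp_x(\eps z')$. As $\eps\to0$ this change of variables converges in $C^1$, on compact sets, to $y=x$, $w=z'-z$. Therefore
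$$(K'_\eps f,K'_\eps g)=\int\!\!\int f(y)\,g(\exp_y\eps w)\,k_2(y,w)\,dw\,d\mu(y)+o(1),$$
where $k_2(y,w)=\int k(y,z)k(y,z+w)\,dz$. The function $k_2$ lies within $2\delta$ in $L^1$ of the density of the difference of two independent copies of $Z(y)$, which is the density of $\sqrt2\,Z(y)$. Again we let $\delta\to0$. \qed

\begin{theorem}\label{gauss}
For every $f\in L^\infty$ and every $\tau_0<\infty$,
\begin{equation}\label{main1}
\lim_{\eps\to0}\ \max_{0\le n\le\tau_0L}\ \|P_\eps^nf-K_\eps U^nf\|=0 .
\end{equation}
\end{theorem}

\proof It suffices to consider sequences along which $n/L\to\tau\in[0,\tau_0]$. We proceed in three steps.

\medskip\noindent
i) {\bf If $f\in\Hc_\theta$ and $\theta\tau<1$, then $P_\eps^nf\approx U^nf$.}

Choose $a\in(\theta\tau,1)$ and $N$ with $\kappa\tau/N<1-a$. Take nearly equally spaced integers $0=n_0\le\dots\le n_N=n$ and put $m_i=n_{i+1}-n_i$. Then
$$P_\eps^nf-U^nf=\sum_{i=0}^{N-1}P_\eps^{n-n_{i+1}}\,(P_\eps^{m_i}-U^{m_i})\,U^{n_i}f .$$
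By Lemma \ref{scales}(i) we may replace $U^{n_i}f$ by a family with Lipschitz constant $O(e^{aL})$. By (\ref{C2}) each term is then $O(e^{aL}\eps\,e^{\kappa m_i})$, which tends to zero.

\medskip\noindent
ii) {\bf If $f\in\Hc_\theta$ and $\theta(\tau-1/\kappa)<1$, then $P_\eps^nf\approx K_\eps U^nf$.}

Let $m=\min(n,\lfloor L/\kappa\rfloor)$. Step i) and Lemma \ref{scales}(i), applied at time $n-m$, give $P_\eps^{n-m}f\approx U^{n-m}f\approx g$, where $g$ has Lipschitz constant $O(e^{aL})$ for some $a<1$. By Lemma \ref{kick}(i) it remains to prove $P_\eps^mg\approx K_\eps U^mg$.

Regard $X_m$ and $S^m(\exp_x\eps Z)$ as curves parametrized by the amplitude. They start at the same point with velocities $\Xi_m$ and $DS^mZ$. Taylor's formula, (\ref{C2}) and (\ref{shadow}) give for almost every $x$
$$|P_\eps^mg(x)-K_\eps U^mg(x)|\le C(x,\gamma)\,e^{aL}\bigl(\eps\,e^{\gamma m}+\eps^2e^{\kappa m}\bigr).$$
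Since $e^{\kappa m}\le1/\eps$, this tends to zero for small $\gamma$. Bounded convergence concludes the step.

\medskip\noindent
iii) {\bf The general case.}

Let $\theta_j=2\kappa/j$ and let $\Pi_j$ be the projection on $\Hc_{\theta_j}$, so that $\Pi_1$ is the identity. Let $J$ be the largest integer smaller than $2\kappa\tau$, or $J=1$ if $2\kappa\tau\le1$. We decompose
$$f=\Pi_Jf+\sum_{j=1}^{J-1}f_j,\qquad\qquad f_j=(\Pi_j-\Pi_{j+1})f .$$
Step ii) applies to $\Pi_Jf$, because $2\kappa\tau\le J+1$.

The function $f_j$ belongs to $\Hc_{\theta_j}$ and is orthogonal to $\Hc_{\theta_{j+1}}$, with $\theta_{j+1}\tau>1$. Lemmas \ref{scales}(ii) and \ref{kick}(i) give $K_\eps U^nf_j\approx0$. They give the same conclusion at the earlier time $n_j=\lfloor L/\theta_{j+1}\rfloor$. At that time step ii) applies to $f_j$, since
$$\theta_j\Bigl(\frac1{\theta_{j+1}}-\frac1\kappa\Bigr)=\frac{j-1}j<1 .$$
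Hence $\|P_\eps^nf_j\|\le\|P_\eps^{n_j}f_j\|\to0$, and both terms of (\ref{main1}) vanish asymptotically on $f_j$. \qed

To compare with (\ref{linear}), let $M$ be a flat torus, let $f$ be smooth, and denote by $\hat f_k(n)$ the Fourier coefficients of $f\circ S^n$. Theorem \ref{gauss} gives, uniformly for $n\le\tau_0L$,
\begin{equation}\label{fourier}
\fl F(\eps,n)=\sum_k\hat f_k(n)\int f(S^nx)\,e^{2\pi ik\cdot x}\,\exp\bigl(-2\pi^2\eps^2\,k\cdot\Sigma(x)k\bigr)\,dx+o(1).
\end{equation}
For linear dynamics with additive noise $\Sigma$ is constant and an initial mode $k_0$ moves to $k=(DS^n)^Tk_0$. By (\ref{shadow}), $\eps(k\cdot\Sigma k)^{1/2}$ then differs by $o(1)$ from the standard deviation of $\eps\,k_0\cdot\Xi_n$, and we recover the Gaussian factor of \cite{TSSPV}.

\section{The reversibility error in the nonlinear regime}

We now combine the identity (\ref{echo}) with the Gaussian law for the reversed system.

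\begin{theorem}\label{root2}
Let $G(x,y)=w(x)G_0(x,y)$ with $w$ bounded and $G_0$ continuous. Let $X_n^R$ be the round trip at amplitude $\eps$, and $X_n^-$ the orbit of the reversed system at amplitude $\sqrt2\,\eps$. For every $\tau_0<\infty$, uniformly for $n\le\tau_0L$ as $\eps\to0$,
\begin{equation}\label{main2}
\int\E\,G(x,X_n^R)\,d\mu-\int\E\,G(S^{-n}x,X_n^-)\,d\mu\to0 .
\end{equation}
With the same uniformity, and for every $f\in L^2$,
$$\sigma_R(\eps,n)-\sigma_-(\sqrt2\,\eps,n)\to0,\qquad F_R(\eps,n)-F_-(\sqrt2\,\eps,n)\to0 .$$
For a reversible system $\sigma_-=\sigma$, and $F_-$ is the forward fidelity of $f\circ\iota$.
\end{theorem}

\proof Let first $G(x,y)=f(x)g(y)$ with $f,g$ bounded. We apply Theorem \ref{gauss} to the reversed system, then Lemma \ref{kick}(ii), then Theorem \ref{gauss} at amplitude $\sqrt2\,\eps$:
\begin{eqnarray*}
(P_\eps^{*n}f,P_\eps^{*n}g)&=(K_\eps^-U^{-n}f,K_\eps^-U^{-n}g)+o(1)\\
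&=(U^{-n}f,K^-_{\sqrt2\eps}U^{-n}g)+o(1)\\
&=(U^{-n}f,P_{\sqrt2\eps}^{*n}\,g)+o(1).
\end{eqnarray*}
By (\ref{echo}) this is (\ref{main2}). A continuous $G_0$ is a uniform limit of sums of products, which gives the general case. We then take $G=d^2$ and $G=f(x)f(y)$. The latter extends to $f\in L^2$ because all the evolution operators are contractions. The last assertion is the definition of reversibility. \qed

Before saturation both errors vanish, and the meaningful comparison is in relative terms. Let $\lambda(x)$ be the largest Lyapunov exponent. In the appendix we prove that the linear response is accurate up to any fixed fraction of the time $L/\lambda(x)$.

\begin{proposition}\label{early}
For almost every $x$, if $n\to\infty$ and $n/L\to\tau<\infty$ with $\tau\lambda(x)<1$, then
$$d(S^nx,X_n)=\eps\,|\Xi_n|\,(1+o_P(1))=\eps\,e^{\lambda(x)n+o_P(n)} .$$
The distance between two independent noisy orbits issued from $x$ is $\eps\,|\Xi_n-\Xi_n'|\,(1+o_P(1))$, where $\Xi_n-\Xi'_n$ has the law of $\sqrt2\,\Xi_n$.
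\end{proposition}

By (\ref{echo}), in this regime the true RE is asymptotically distributed as $\sqrt2$ times the true FE of the reversed flow. For any Hamiltonian flow, reversible or not, the exponents come in opposite pairs, so the two errors have the same growth rate.

\section{Failure beyond logarithmic times}

The restriction $n=O(L)$ in the previous theorems is necessary.

\begin{theorem}\label{fail}
Let $g(\eps)\to\infty$ as $\eps\to0$. There are a compact symplectic 4-manifold $M$, a symplectic involution $\Tc$ without fixed points, and a smooth system (\ref{sde}) whose field $\Phi$ is locally Hamiltonian and whose fields $b_j$ span the tangent space, with the following property. Along sequences $\eps_i\to0$ and $n_i\le g(\eps_i)\log(1/\eps_i)$ we have $S^{n_i}\to{\rm id}$ uniformly, whereas
\begin{equation}\label{main3}
\int\E\,d\bigl(X_{n_i}(z),\Tc z\bigr)\,d\mu(z)\to0
\end{equation}
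for both amplitudes $\eps_i$ and $\sqrt2\,\eps_i$. For both amplitudes, $\sigma_R\to0$ while $\sigma^2$ and $\sigma_-^2$ tend to $\int d^2(z,\Tc z)\,d\mu>0$. If $f\circ\Tc=-f$, then $F_R\to\|f\|^2$ while $F$ and $F_-$ tend to $-\|f\|^2$.
\end{theorem}

The idea is the following. A coordinate $p$, defined modulo 1, receives many small kicks and one large opposite kick of size $1/2$. Their sign is read from a fine digit of the conjugate coordinate $q$, and without noise they cancel. Between two kicks the flow stretches exponentially and then undoes the stretching. This amplifies the noise just enough to randomize the digit. The small kicks then average to zero and only the large one is left.

The averaging is the motional narrowing of spectroscopy \cite{Anderson}. Mixing followed by unmixing has been used to produce anomalous vanishing diffusivity limits for non Lipschitz fields on a fixed time interval \cite{CCS,HT}. To obtain a single smooth flow we use approximation by conjugation \cite{AK}.

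\subsection{A periodic flow}

Let
$$A=\left(\begin{array}{cc}5&2\\2&1\end{array}\right)$$
and denote its eigenvalues by $e^{\pm\lambda}$, $\lambda>0$. The manifold $M$ is the set of points $(x,r,u)\in\Toro\times\Reali\times\Toro^2$, with $u=(q,p)$, modulo the identification $(x,r+1,u)\sim(x,r,Au)$. The symplectic form is $dx\wedge dr+dq\wedge dp$. If $u_\pm$ are the coordinates of $u$ along the eigenvectors of $A$, the metric is
\begin{equation}\label{metric}
dx^2+dr^2+e^{2\lambda r}du_+^2+e^{-2\lambda r}du_-^2 .
\end{equation}
As noise fields $b_j$ we take the divergence free orthonormal frame $\partial_x$, $\partial_r$, $e^{-\lambda r}\partial_{u_+}$, $e^{\lambda r}\partial_{u_-}$. Since $A$ is the identity modulo 2, the translation $\Tc:p\mapsto p+1/2$ is well defined on $M$. We denote by $R_t$ the translation $x\mapsto x+t$.

Fix an odd integer $\ell\ge1$, a small $\delta>0$ and an integer $N\ge\ell/\delta^2$. Divide the $x$ circle into $\ell(N+1)$ equal arcs. Surround their endpoints with equal disjoint closed intervals $B_i$ of total length less than $\delta$. We choose four smooth functions.
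\begin{itemize}
\item $\zeta(x)$ has period $1/\ell$ and values in $[0,1]$. It is supported in the interior of $\bigcup B_i$ and equals 1 near the centre of each $B_i$.
\item $c(x)$ has period $1/\ell$, is constant near each $B_i$ and is monotone on each arc. In each period it increases by $1/N$ across $N$ arcs and decreases by 1 across the remaining one, which we call steep.
\item $\chi(r)$ is supported in $(0,1)$ and equals 1 on $[\delta/2,1-\delta/2]$.
\item $h$ has period 1 and $|h'|\le1/2$, with $h'=\pm1/2$ outside a subset of $\Toro$ of measure $\delta/\ell$.
\end{itemize}
Fix also $a>0$. For a large integer $n$ we set
\begin{equation}\label{param}
k=\lceil\log n\rceil,\qquad \eta=k^{-2/3},\qquad \eps_n=\eta\,n^{-1/2}e^{-\lambda an},
\end{equation}
so that $k\eta\to\infty$ and $k\eta^2\to0$.

Let $\Gamma$ be the time one map of the Hamiltonian $c(x)\chi(r)h(kq)/k$, written for $r\in[0,1]$. It fixes $q$, moves $(x,r)$ along the Hamiltonian flow of $c\chi$ for a time $h(kq)/k$, and subtracts $c\chi\,h'(kq)$ from $p$. Consequently $\Gamma_*\partial_x=\partial_x+w$, where $w$ is supported within $O(1/k)$ of the support of $c'$, and each $C^j$ norm of $w$ is bounded by a power of $k$.

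Let $G_n$ be $\Gamma$ followed by the shear $r\mapsto r+an\zeta(x)$. It is symplectic and commutes with $\Tc$ and $R_{1/\ell}$. The flow $G_nR_{t/n}G_n^{-1}$ has period $n$. For large $n$ the supports of $w$ and $\zeta$ are disjoint, so the field of this flow is
\begin{equation}\label{vn}
v_n=a\zeta'(x)\,\partial_r+\frac1n(\partial_x+w)\ \longrightarrow\ a\zeta'(x)\,\partial_r\qquad\mbox{in }C^\infty .
\end{equation}
Where $x$ is close to some $B_i$, and where $\delta/2<r<1-\delta/2$ with a fixed margin, the equations of motion read for large $n$
\begin{equation}\label{drift}
\fl\dot x=\frac1n,\qquad \dot r=a\zeta'(x)-\frac{c''(x)h(kq)}{nk},\qquad \dot q=0,\qquad \dot p=-\frac{c'(x)h'(kq)}n .
\end{equation}

\subsection{The effect of noise over one period}

\begin{lemma}\label{block}
Let $\beta_j(t,\cdot)$ be smooth fields, periodic in time and independent of $n$, which span the tangent space everywhere. Let $Y_t$ solve $dY=v_n\,dt+\eps\sum\beta_j\circ dW_j$, with $\eps=\eps_n$ or $\sqrt2\,\eps_n$. Then
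$$\limsup_{n\to\infty}\int\E\,d\bigl(Y_n(z),\Tc z\bigr)\,d\mu(z)\le C_0\,\delta,$$
where $C_0$ depends only on $M$.
\end{lemma}

\proof Discarding a set of measure at most $4\delta$, we assume that $r_0\in[\delta,1-\delta]$ and that $x_0$ lies neither in a $B_i$ nor in a steep arc. We lift the process to the universal cover and use the drift (\ref{drift}) everywhere. The times $t\in[0,n]$ at which $x_0+t/n\in\bigcup B_i$ form $\ell(N+1)$ intervals, which we call excursions. We call the remaining intervals gaps.

Uniformly on $[0,n]$ the first two equations give
\begin{equation}\label{xr}
\fl x_t=x_0+\frac tn+O_P(\eps\sqrt n),\qquad r_t=r_0+an\,\zeta\Bigl(x_0+\frac tn\Bigr)+O(1/k)+O_P(\eps n^{3/2}).
\end{equation}
With probability tending to 1, $x_t$ is therefore close to some $B_i$ during the excursions and $r_t$ is close to $r_0$ during the gaps. On this event (\ref{drift}) is the true drift. The noise terms of $u_\pm$ have the form $\eps\,e^{\mp\lambda r}\sum\beta_j^\pm\circ dW_j$. The $\beta_j^\pm$ are smooth functions on $M$, periodic in time, and $\sum(\beta_j^-)^2$ is bounded away from zero.

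During a gap the noise changes $q$ and $p$ by $O_P(\eps\sqrt n)=o_P(1/k)$. Let $\vartheta$ be the value of $kq$ modulo 1 at the beginning of the gap, and $\Delta$ the increment of $c(x_0+t/n)$ across it. Then $p$ changes by $-\Delta\,h'(\vartheta)+o_P(1)$.

During an excursion $u$ has no drift. By (\ref{xr}) and Doob's inequality, $u_+$ changes by $O_P(\eps\sqrt n)$ and $u_-$ by $O_P(\eps\sqrt n\,e^{\lambda an})=O_P(\eta)$, uniformly in time. The It\^o corrections are $O_P(\eps^2ne^{\lambda an})=O_P(\eta^2e^{-\lambda an})$. Let $\bar Y_t$ be the noiseless orbit which agrees with $Y_t$ at the beginning of the excursion. Their $x$ and $r$ coordinates differ by $O_P(\eps n^{3/2})$, so (\ref{metric}) gives $\sup_t d(Y_t,\bar Y_t)=O_P(\eta)$.

We may thus replace $Y$ by $\bar Y$ in the coefficient of the noise, with an error $O_P(\eta\,e^{\lambda an})$. The change of $u_-$ over the excursion is then
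$$\eps\sum_j\int e^{\lambda\bar r_t}\beta_j^-(t,\bar Y_t)\,dW_j(t)+O_P(\eta^2).$$
Given the past, the first term is Gaussian. Its variance is at least a constant times $\eps^2ne^{2\lambda an}\ge\eta^2$, with probability tending to 1, because $\zeta=1$ for a fixed fraction of the time. The coordinate $q$ is a linear combination of $u_\pm$ with nonzero coefficients. By (\ref{param}), the change of $kq$ is therefore a conditionally Gaussian variable of diverging variance plus $o_P(1)$. Its conditional Fourier coefficients modulo 1, other than the constant one, tend to zero in probability. Hence the phases $\vartheta$ of all gaps after the first converge jointly to independent uniform variables.

At time $n$ the coordinates $x,r,q$ are back at their initial values up to $o_P(1)$, and
$$p_n-p_0=-\sum_{\rm gaps}\Delta\,h'(\vartheta)+o_P(1).$$
The first gap contributes at most $1/(2N)$. There are $\ell N$ other gaps with $|\Delta|\le1/N$. Since $h'$ has zero mean, their sum has limiting mean zero and limiting variance at most $\ell/(4N)\le\delta^2/4$. With limiting probability at least $1-\delta$, each of the $\ell$ steep gaps contributes $\pm1/2$. As $\ell$ is odd, these contributions add up to $1/2$ modulo 1. \qed

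\subsection{Proof of Theorem \ref{fail}}

We construct by induction flows of the form $C_tR_{\alpha t}C_0^{-1}$. Here $C_t$ is a smooth family of symplectic maps which has period 1 and commutes with $\Tc$, and $\ell\alpha$ is an integer for some odd $\ell$. The field $\Phi$ of such a flow has period 1 and is locally Hamiltonian. We start from $C_t={\rm id}$, $\alpha=0$, $\ell=1$.

Given such a flow, the family $D_t=C_tR_{\alpha t}$ has period $\ell$. For an odd multiple $n$ of $\ell$ we define
$$C'_t=C_tR_{\alpha t}G_nR_{-\alpha t},\qquad\qquad\alpha'=\alpha+1/n .$$
The family $C'_t$ has period 1 because $G_n$ commutes with $R_\alpha$, and $n\alpha'$ is an integer. The new flow is therefore of the same form. It equals
$$S'_t=D_t\,\bigl(G_nR_{t/n}G_n^{-1}\bigr)\,D_0^{-1},$$
so $S'_n={\rm id}$ and its field is $\Phi'=\Phi+(D_t)_*v_n$. If $X_t$ is the corresponding noisy orbit, then $Y_t=D_t^{-1}X_t$ is the process of Lemma \ref{block} with $\beta_j=D_t^*b_j$. Moreover $D_n=D_0$ preserves $\mu$ and commutes with $\Tc$.

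At stage $i$ we choose the parameters in the following order. First we take $\delta$ so small that the bound of Lemma \ref{block}, multiplied by the Lipschitz constant of $D_0$, is less than $1/i$. This fixes $\zeta,c,\chi,h$. Next we take $a$ so small that $(D_t)_*(a\zeta'\partial_r)$ is smaller in $C^i$ than a prescribed tolerance. Finally we take $n=n_i$ large, and let $\eps_i$ be the amplitude given by (\ref{param}). By (\ref{vn}), $\Phi'-\Phi$ is below the same tolerance. By Lemma \ref{block}, the integral in (\ref{main3}) is less than $1/i$ for the field $\Phi'$ and both amplitudes. Since $a$ is already fixed and $g\to\infty$, we also have $\eps_i<1/i$ and
$$n_i\le\frac{\log(1/\eps_i)}{\lambda a}\le g(\eps_i)\log(1/\eps_i).$$

For fixed $n_i$ and $\eps_i$, the map $S^{n_i}$ and the integral in (\ref{main3}) depend continuously on the field in the $C^1$ topology. We choose the later tolerances so small that the fields converge in $C^\infty$ and that these two quantities change by less than $1/i$. The limit field satisfies $S^{n_i}\to{\rm id}$ and (\ref{main3}).

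It follows that $U^{\pm n_i}f\to f$ and $P^{n_i}f\to f\circ\Tc$ in $L^2$, first for continuous $f$ and then for all $f$. If contractions converge strongly to a unitary operator, their adjoints converge strongly to its inverse. Hence $P^{*n_i}f\to f\circ\Tc$ as well. The assertions on errors and fidelities now follow from (\ref{echo}), approximating $d^2$ by sums of products. \qed

The optimality also holds within the class of reversible systems. Take the product of this system with its reversed copy, with independent noises. The exchange of the two factors is a reversing isometry, and the conclusions hold with the involution $\Tc\times\Tc$.

\section{Models}

We now consider a regular, a uniformly chaotic and a mixed situation.

\subsection{Invariant tori}

Let a smooth autonomous Hamiltonian, not necessarily integrable, have a smooth invariant Lagrangian torus with Diophantine frequency $\omega$. Near the torus there are symplectic coordinates $(\varphi,I)$, with angles modulo 1, in which $H$ takes the Birkhoff normal form \cite{EFK}
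$$H=H_0+\omega\cdot I+\frac12\,I\cdot{\mathsf B}I+O(|I|^3)$$
with ${\mathsf B}$ constant. Let the noise fields be autonomous, with action components $b_j^I$. Denote by ${\mathsf D}$ the average of $\sum b_j^I(b_j^I)^T$ over the torus $I=0$.

\begin{proposition}
Start on the torus, and let $t\to\infty$ with $\eps^2t^3$ bounded. The forward error of the lifted angles, divided by $\eps t^{3/2}$, converges in law to a centred Gaussian vector with covariance $\frac13{\mathsf{BDB}}$. The reversibility error converges in the same way, with covariance $\frac23{\mathsf{BDB}}$. The errors of the actions are $O_P(\eps t^{1/2})$.
\end{proposition}

\proof We follow the round trip over the time interval $[0,2t]$, and stop it when $|I|$ reaches $\rho=\Lambda\eps\sqrt t$, with $\Lambda$ large. Until then
$$I_s=\eps Y_s+O(\eps^2t+t\rho^3)=\eps Y_s+o(\eps\sqrt t),$$
where $Y$ is the It\^o integral of the $b_j^I$. By Doob's inequality the probability of stopping is $O(\Lambda^{-2})$. The angles have velocity $\pm(\omega+{\mathsf B}I)$ up to terms whose total contribution is $O(t\rho^2)+O_P(\eps\sqrt t)=o_P(\eps t^{3/2})$.

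On time windows of any fixed length the angles follow the translation by $\pm\omega$ up to $o_P(1)$. By unique ergodicity of this translation, the quadratic variation of $Y$ at time $st$, divided by $t$, tends to $s{\mathsf D}$. The martingale central limit theorem \cite{EK} shows that $Y_{st}/\sqrt t$ converges to a Brownian motion $y_s$ with covariance ${\mathsf D}$. The two rescaled errors converge to
$${\mathsf B}\int_0^1y_s\,ds={\mathsf B}\int_0^1(1-s)\,dy_s$$
and
$${\mathsf B}\Bigl(\int_0^1-\int_1^2\Bigr)y_s\,ds=-{\mathsf B}\int_0^2\min(s,2-s)\,dy_s .$$
The squares of the two weights have integrals $1/3$ and $2/3$. \qed

In particular the fidelity of the Fourier mode $k$ on the torus is $\exp(-\frac23\pi^2\eps^2t^3\,k\cdot{\mathsf{BDB}}k)+o(1)$. Both laws (\ref{linear}) hold here, in distribution, up to times of order $\eps^{-2/3}$.

\subsection{Geodesic flows}

Consider the geodesic flow on the unit tangent bundle of a closed connected surface whose curvature is negative and not constant. Let $J_n(x)$ be the expansion factor of $DS^n(x)$ along the unstable direction. Under $\mu$, the variable $(\log J_n-\lambda n)/\sqrt n$ is asymptotically normal with a variance $\varsigma^2$, which vanishes only if the expansion rate is cohomologous to a constant \cite{Ratner}. In that case $\mu$ would have maximal entropy and the curvature would be constant \cite{Katok}. Hence $\varsigma>0$.

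\begin{proposition}
Let $f\in L^2$ have zero mean, let $s\in\Reali$, and let $n=L/\lambda+s\,\varsigma\lambda^{-3/2}\sqrt L+o(\sqrt L)$. Then
\begin{equation}\label{erf}
\lim_{\eps\to0}F(\eps,n)=\lim_{\eps\to0}F_R(\eps,n)=\frac{\|f\|^2}{\sqrt{2\pi}}\int_s^\infty e^{-y^2/2}\,dy .
\end{equation}
\end{proposition}

\proof By density we take $f$ continuous. We use the standard distortion bounds for Anosov flows with one unstable direction. There are $C,\rho>0$ such that $d(x,y)J_m(x)\le\rho$ implies
$$d(S^mx,S^my)\le CJ_m(x)\,d(x,y),\qquad C^{-1}\le J_m(y)/J_m(x)\le C .$$
Moreover $d(S^{-n}y,S^{-n}y')\le C(y,y')/J_n(S^{-n}y)$ for $y'\in W_0(y)$.

Let $\Omega_-=\{\eps J_n\le1/L\}$ and $\Omega_+=\{\eps J_n\ge L\}$. By the central limit theorem $\mu(\Omega_-\cup\Omega_+)\to1$. By Theorem \ref{gauss} and (\ref{Kprime}) we may replace $P_\eps^nf$ by $K'_\eps U^nf$. On $\Omega_-$ the distortion bound gives $K'_\eps U^nf-U^nf\to0$ uniformly.

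On $\Omega_+$ we write
$$\|1_{\Omega_+}K'_\eps U^nf\|^2=(U^nf,h),\qquad h=K_\eps^{\prime*}(1_{\Omega_+}K'_\eps U^nf).$$
The family $h$ has Lipschitz constant $O(1/\eps)$ and is supported within a distance $C'\eps$ of $\Omega_+$. On this support $\eps J_n\to\infty$ uniformly. Indeed, for $x\in\Omega_+$ let $m\le n$ be the last time with $C'\eps J_m(x)\le\rho$. Then $n-m\to\infty$, and $\eps J_m$ is bounded below on the ball of radius $C'\eps$ around $x$.

It follows that $h(S^{-n}y)-h(S^{-n}y')\to0$ for $y'\in W_0(y)$. As in Lemma \ref{scales}(ii), the weak limit points of $U^{-n}h$ belong to $\Hc_0$. This space consists of the constants, since the unstable foliation is ergodic \cite{Anosov}. Thus $(U^nf,h)\to0$ and
$$F(\eps,n)=\int_{S^n\Omega_-}f^2\,d\mu+o(1).$$
For an ergodic map, the central limit theorem remains valid under any absolutely continuous probability measure \cite{Eagleson}. We apply this to $S^{-1}$ with the density $f^2/\|f\|^2$ and obtain (\ref{erf}) for $F$. The reversed flow has the same $\lambda$ and $\varsigma$, and replacing $\eps$ by $\sqrt2\,\eps$ changes $L$ by a constant. Theorem \ref{root2} then gives the result for $F_R$. \qed

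With $\sigma=\eps e^{\lambda t}$, formula (\ref{linear}) predicts a decay within a bounded time around $L/\lambda$. The true decay takes a time of order $\sqrt L$, and the two fidelities agree throughout.

\subsection{The H\'enon Heiles system}

Let $H=\frac12(|p|^2+|q|^2)+q_1^2q_2-\frac13q_2^3$, with independent additive noises on the two momenta. Let $\Omega$ be the bounded component of $\{H<E\}$, where $0<E<1/6$. We modify the kinetic and potential energies away from the closure of $\Omega$ so that they become periodic, keeping $T$ even and $\det T''\ne0$ almost everywhere. The resulting system on a torus satisfies (H) and is reversible under $p\mapsto-p$.

By It\^o's formula the energy changes by $O_P(\eps\sqrt L)$ over times $O(L)$. Orbits issued from $\Omega$ thus avoid the modified region with probability tending to 1. Theorem \ref{root2} with $w=1_\Omega$ proves (\ref{intro2}) for the errors averaged over $\Omega$, and the corresponding relation for the fidelities. No information on the regular and chaotic regions is needed.

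\section{Conclusions}

We have extended the Gaussian law for the fidelity and the equivalence of the forward and reversibility errors from linear flows to all smooth conservative flows on a compact phase space, under the mild hypothesis (H) on the noise. Up to any multiple of $\log(1/\eps)$, a round trip at amplitude $\eps$ is statistically equivalent to a one way trip of the reversed flow at amplitude $\sqrt2\,\eps$. On every longer time scale there are symplectic flows for which the reversibility test misses an error of order one. Longer times therefore require dynamical assumptions, such as the Diophantine condition used for invariant tori.

Our limits come without a rate of convergence, since the proof uses Egorov's theorem. The counterexample is $C^\infty$ and acts along a sequence of amplitudes. We leave open whether the failure can occur equally early for analytic Hamiltonians of the form $T(p)+V(q)$.

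\appendix
\section{The error before saturation}

We prove Proposition \ref{early}. Write $\lambda=\lambda(x)\ge0$ and fix $\gamma>0$ with $\lambda\tau+8\gamma<1$. By (\ref{osel}), for small $\eps$ and $0\le j\le k\le n$,
$$\|DS^{k-j}(S^jx)\|\le e^{\lambda(k-j)+\gamma L}.$$
By Markov's inequality, with probability tending to 1 we have $Q_k\le e^{\gamma L}$ and $|\Xi_k|\le e^{\lambda k+\gamma L}$ for all $k\le n$. We work on this event.

As long as $X_k$ is close to $S^kx$, let $e_k=\exp_{S^kx}^{-1}X_k$ and $\delta_k=e_k-\eps\,\Xi_k$. The Taylor expansion of $\Psi_k$ at $(S^kx,0)$ gives
$$\delta_{k+1}=DS(S^kx)\,\delta_k+O\bigl(e^{2\gamma L}(|e_k|+\eps)^2\bigr),\qquad\delta_0=0 .$$
We claim that $|\delta_k|\le\eps^2e^{2\lambda k+6\gamma L}$. If this holds for $j<k$, then $|e_j|+\eps\le3\eps\,e^{\lambda j+\gamma L}$, so $X_k$ is still close to $S^kx$. Summing the recurrence we find
$$|\delta_k|\le C\eps^2\sum_{j<k}e^{\lambda(k-j)}\,e^{2\lambda j+5\gamma L}\le Cn\,\eps^2e^{2\lambda k+5\gamma L},$$
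which proves the claim for small $\eps$.

By (H) the covariance of $Z_n$ is bounded below by a positive multiple of the identity for large $n$. Together with (\ref{osel}) this gives $s_n:=(\E|\Xi_n|^2)^{1/2}=e^{\lambda n+o(n)}$. Hence $|\delta_n|/(\eps s_n)\le\eps\,e^{\lambda n+7\gamma L}\to0$. Since $\Xi_n$ is a centred Gaussian vector of fixed dimension, both $|\Xi_n|/s_n$ and its inverse are bounded in probability. This proves the first assertion. The same bound on $\delta_n$, applied to two independent orbits, proves the second.

\end{document}
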